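\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\id}{\textup{id}}
\newcommand{\Fd}{\operatorname{Fd}}
\newcommand{\td}[1]{\widetilde{#1}}
\newcommand{\ms}[1]{\mathscr{#1}}

\begin{document}

\title{Wall's D(2) problem and topological dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

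\bigskip

\begin{abstract}
Wall's D(2) problem asks whether a finite complex that is dominated by a $2$-complex must be homotopy equivalent to a finite $2$-complex. It has recently been answered in the negative. The proofs use the cells of a hypothetical model, and so they leave open whether a two-dimensional model can always be found among absolute neighborhood retracts (ANRs) or among more general spaces. We show that it cannot. There is a finite complex, dominated by a finite $2$-complex, that is not homotopy equivalent to any two-dimensional Hausdorff space. Although it has the shape of a two-dimensional continuum, it does not have the shape of any compact subset of a two-dimensional ANR. The main tool is a form of tower lifting for continua, in which the tower may be infinite. It also extends an asphericity theorem of Howie from $2$-complexes to ANRs.
\end{abstract}

\section{Introduction}

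In \cite{Wa65,Wa66}, Wall showed that a finite complex dominated by an $n$-dimensional complex is homotopy equivalent to a finite $n$-dimensional complex, provided that $n\geq 3$. The same statement is elementary for $n\leq 1$. The case $n=2$ became known as the D(2) problem, and it remained open until the counterexample of \cite{OAI} appeared in October 2026.

An obstruction to finding a CW complex of a certain kind in a homotopy type need not obstruct finding a \emph{space} of that kind. For example, Wall's finiteness obstruction can prevent a finitely dominated complex from being homotopy equivalent to a finite one, but Ferry \cite{Fe80} showed that such a complex is always homotopy equivalent to a compact metric space. Similarly, every finite complex that is dominated by a $2$-complex has the shape of a two-dimensional compactum. This leaves a topological form of Wall's question: must such a complex be homotopy equivalent to a two-dimensional ANR, or at least to some two-dimensional space? The counterexamples for CW complexes do not decide this, as it is not known that a two-dimensional compact ANR has the homotopy type of a $2$-complex.

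In this paper we settle the topological question. We write $\Z_{(6)}$ for the ring of rational numbers with denominator prime to $6$.

\begin{theorem*}[Theorem \ref{T: main}]
There is a finite connected $3$-dimensional CW complex $K$ that is dominated by a finite $2$-complex and has the following properties, in which $R=\Z_{(6)}$.
\begin{enumerate}
\item Every Hausdorff space homotopy equivalent to $K$ contains a Peano continuum $Z$ with $\dim_R Z\geq 3$.
\item If a compact subset $C$ of an ANR $Y$ has the shape of $K$, then every neighborhood of $C$ in $Y$ contains a Peano continuum $Z$ with $\dim_R Z\geq 3$.
\item Every locally connected, semilocally simply connected compactum $Y$ with the shape of $K$ has $\dim_R Y\geq 3$.
\end{enumerate}
\end{theorem*}

Here $\dim_R$ is cohomological dimension, which is at most covering dimension. So the first statement rules out every two-dimensional model of $K$, with no assumption of compactness or of good local behavior. In the language of Borsuk's shape theory \cite{Bo75}, we obtain a complete answer to when the fundamental dimension of an ANR is attained by an ANR.

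\begin{corollary*}[Corollary \ref{C: all n}]
Let $n\geq 0$. Every compact ANR of fundamental dimension $n$ is homotopy equivalent to an $n$-dimensional ANR if and only if $n\neq 2$.
\end{corollary*}

We next describe the earlier work on which we build.

\paragraph{History.}
West \cite{We77} proved that every compact ANR has the homotopy type of a finite complex. Together with Wall's theorem, this shows that for $n\neq 2$ the $n$-dimensional compact ANRs represent no homotopy types beyond those of finite complexes of dimension at most $n$. For $n=2$ it shows only that they represent finite complexes dominated by $2$-complexes. Mannan \cite{Ma09} showed that all complexes of this last kind are obtained, up to homotopy, by applying Quillen's plus construction to finite $2$-complexes.

The counterexample to the D(2) problem in \cite{OAI} is detected by a rank one local system that is nontrivial on an element of finite order. Bartholdi, Bridson, Mikhailov, and Nicholson \cite{BBMN} used the same obstruction to give an example with six cells. Ivanov \cite{Iv26} gave an example with six cells whose fundamental group has abelianization $\Z$. No such local system exists there, and he uses a theorem of Howie instead.

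Howie's methods \cite{Ho79,Ho81a,Ho81b,Ho82} are the closest precedent for ours. They adapt the towers of Papakyriakopoulos \cite{Pa57} to $2$-complexes. One repeatedly lifts a map to an infinite cyclic cover of its image, and the vanishing of second homology is inherited at each step by an argument that goes back to Adams \cite{Ad55}. The process stops because each lift separates some cells. In this way one finds that if a $2$-complex $Y$ has $H^2(Y;\Z)=0$, then every element of finite order in $\pi_1(Y)$ lies in a finitely generated perfect subgroup. Both the inheritance and the termination are proved using cells, and termination is false for general spaces (Example \ref{E: earring}).

\begin{table}[h]
\centering
{\small
\begin{tabular}{|l|c|c|}
\hline
\textbf{Model of dimension $\leq n$} & $n\neq 2$ & $n=2$\\
\hline
Compactum, up to shape & Yes & Yes\\
\hline
Finite complex, up to homotopy & Yes \cite{Wa65,Wa66} & No \cite{OAI}\\
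\hline
ANR or Hausdorff space, up to homotopy & Yes & No (Theorem \ref{T: main})\\
\hline
Compactum in an $n$-dimensional ANR, up to shape & Yes & No (Theorem \ref{T: main})\\
\hline
\end{tabular}}
\caption{Does a finite complex dominated by an $n$-complex always have a model?}
\end{table}

\paragraph{Results.}
Section \ref{S: background} collects the facts we need about continua and cohomological dimension and introduces \emph{thin} spaces, which are our substitute for $2$-complexes with vanishing second cohomology.

In Section \ref{S: towers} we show that thinness passes to compact subsets of infinite cyclic covers. The proof replaces cellular chains with sheaves of polynomial functions on the sheets of the cover. We then continue the tower indefinitely and take its inverse limit. The limit is acyclic, and it is locally connected because it is still an image of the complex with which we started. Local connectedness supplies the finite generation that termination supplies in the cellular case. The outcome is Theorem \ref{T: perfect}, a version of Howie's theorem with no cell structure in its hypotheses, and we deduce the main theorem from it.

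Section \ref{S: necessity} shows that the hypotheses cannot be dropped. In particular, $K$ does have the shape of a two-dimensional continuum, and $K\vee S^2$ is homotopy equivalent to a finite $2$-complex. Section \ref{S: aspherical} gives a second application: a connected open subset of a two-dimensional absolute retract is aspherical if its fundamental group has no nontrivial finitely generated perfect subgroup. The complex $K$ is constructed in Section \ref{S: construction}.

\paragraph{Remarks.}
Our proofs do not depend on \cite{OAI,BBMN,Iv26}. As a counterexample for CW complexes, $K$ is of the same general kind as Ivanov's. It is a plus construction that is detected by Howie's theorem, and it is built by playing coprime orders against each other in a relation module, a device familiar from \cite{BT07} and \cite{OAI}. We give the construction in full because we need precise information about the subgroups of $\pi_1(K)$. What is new is that the obstruction survives the removal of the cell structure.

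We do not decide whether every two-dimensional compact ANR is homotopy equivalent to a $2$-complex. Nor do we show that the obstruction of \cite{OAI}, with its local coefficients, extends to ANRs.

\section{Definitions and background}\label{S: background}

\subsection{Spaces}

A \emph{compactum} is a compact metrizable space, and a \emph{continuum} is a connected compactum. ANRs are metrizable. A \emph{Peano continuum} is a nonempty locally connected continuum. By the Hahn--Mazurkiewicz theorem, these are exactly the Hausdorff spaces that are continuous images of $[0,1]$, and they are locally path connected. It follows that a Hausdorff image of a Peano continuum is a Peano continuum, as is the union of two Peano continua that meet in a Hausdorff space. Finite connected CW complexes are Peano continua, and so is $Z\times[0,1]$ whenever $Z$ is.

We refer to \cite{Bo75,MS82} for shape theory. The \emph{fundamental dimension} $\Fd X$ of a compactum $X$ is the least dimension of a compactum that shape dominates $X$. For a compact ANR, it is the least dimension of a finite complex that homotopy dominates $X$.

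\subsection{Cohomological dimension}

Throughout, $R$ is a subring of $\Q$. The cohomology of a compact Hausdorff space is always sheaf cohomology. With constant coefficients it agrees with \v{C}ech cohomology, so it is homotopy invariant and agrees with cellular cohomology on finite complexes.

For a compact Hausdorff space $Z$, we write $\dim_R Z\leq n$ if $H^k(Z;\ms S)=0$ for all $k>n$ and all sheaves $\ms S$ of $R$-modules. This is the usual cohomological dimension, and it is at most the covering dimension of $Z$; see \cite[Section II.16]{Br97} and \cite{Dr05}. We will use the following standard facts about compact Hausdorff spaces \cite[Chapter II]{Br97}.

\begin{enumerate}
\item[(C1)] If $\dim_RZ\leq n$ and $A\subset Z$ is closed, then $\dim_RA\leq n$ and the restriction $H^n(Z;R)\to H^n(A;R)$ is onto.
\item[(C2)] If $q:A\to Z$ has finite fibers and $\ms S$ is a sheaf on $A$, then $(q_*\ms S)_z=\bigoplus_{y\in q^{-1}(z)}\ms S_y$ and $H^*(Z;q_*\ms S)\cong H^*(A;\ms S)$. In particular, $\dim_RA\leq \dim_RZ$.
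\item[(C3)] Cohomology with constant coefficients takes inverse limits of spaces to direct limits, and it commutes with direct limits of coefficients.
\item[(C4)] For an abelian group $M$, the group $H^1(Z;M)$ classifies principal $M$-coverings of $Z$. The group $H^1(Z;\Z)$ is the group of homotopy classes of maps $Z\to\R/\Z$, and it is countable if $Z$ is metrizable.
\end{enumerate}

\begin{definition}\label{D: thin}
A compact Hausdorff space $Z$ is \emph{$R$-thin} if $\dim_RZ\leq 2$ and $H^2(Z;R)=0$.
\end{definition}

By (C1), closed subsets of $R$-thin spaces are $R$-thin. If $Z$ is $R$-thin and $M$ is any $R$-module, then
\begin{equation}\label{E: all coefficients}
H^k(Z;M)=0\quad\text{for all }k\geq 2.
\end{equation}
Indeed, this is part of the definition for $k\geq 3$. For $k=2$ it holds for free modules by (C3), and $H^2(Z;-)$ preserves surjections because $H^3(Z;-)$ vanishes.

\subsection{Algebra}

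We call a group $H$ \emph{$R$-perfect} if $H_1(H;R)=0$. So $\Z$-perfect means perfect. A finitely generated group is $\Z_{(6)}$-perfect if and only if it has no quotient of order $2$ or $3$.

The properties of our example are as follows. We postpone the proof to Section \ref{S: construction}.

\begin{proposition}\label{P: K}
There is a finite connected $3$-dimensional CW complex $K$ such that:
\begin{enumerate}
\item $K$ is dominated by its $2$-skeleton,
\item $K$ has the integral homology of a circle,
\item $G=\pi_1(K)$ contains an element $a$ of order $3$, and
\item the only finitely generated $\Z_{(6)}$-perfect subgroup of $G$ is the trivial one.
\end{enumerate}
\end{proposition}

\section{Towers of continua}\label{S: towers}

\subsection{Infinite cyclic covers}

Given a map $\theta:Z\to\R/\Z$, we let
$$Z_\theta=\{(z,s)\in Z\times\R\mid \theta(z)=s \bmod \Z\}.$$
The projection $\pi:Z_\theta\to Z$ is a principal $\Z$-covering with deck transformation $\tau(z,s)=(z,s+1)$, and $\theta\pi$ is null-homotopic.

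\begin{lemma}\label{L: cover}
If $Z$ is $R$-thin, then so is every compact subset $A\subset Z_\theta$.
\end{lemma}

\begin{proof}
Let $q:A\to Z$ be the restriction of $\pi$. Choose an integer $N\geq 0$ with $A\subset Z\times[-N,N]$ and put $n=2N+1$. Each fiber of $q$ lies among $n$ consecutive points of a fiber of $\pi$. So $\dim_RA\leq 2$ by (C2), and it remains to show that $H^2(Z;q_*R)=0$.

The sections of $\pi_*R$ over an open set $U$ are the locally constant functions $\phi:\pi^{-1}(U)\to R$. Define an endomorphism $\Delta$ of this sheaf by $\Delta\phi=\phi\circ\tau-\phi$, and for $k\geq 1$ let
$$\ms P_k=\ker\Delta^k\subset\pi_*R.$$
Then $\ms P_1$ is the constant sheaf $R$. Over an open set $U$ on which $\theta$ lifts to $\R$, we have $\pi^{-1}(U)\cong U\times\Z$. There the equation $\Delta^k\phi=0$ is a linear recurrence of order $k$ in the second variable, with integer coefficients and with first and last coefficients $\pm1$. Hence the restrictions of a section of $\ms P_k$ to any $k$ consecutive sheets can be prescribed arbitrarily, and they determine the section.

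Over the same $U$, any equation $\Delta\phi=\psi$ can be solved by setting $\phi=0$ on one sheet and summing. So for $k\geq 2$ we have exact sequences of sheaves
$$0\to R\to\ms P_k\xrightarrow{\ \Delta\ }\ms P_{k-1}\to 0.$$
As $H^2(Z;R)=0$, induction gives $H^2(Z;\ms P_k)=0$ for all $k$.

Now restrict functions from $Z_\theta$ to $A$. This gives a map of sheaves $\ms P_n\to q_*R$. By (C2), the stalk of $q_*R$ at $z$ consists of all functions on $q^{-1}(z)$, and by the choice of $n$ each of these is the restriction of a germ of $\ms P_n$. So the map is onto. If $\ms K$ is its kernel, we obtain an exact sequence
$$H^2(Z;\ms P_n)\to H^2(Z;q_*R)\to H^3(Z;\ms K).$$
The first group is $0$ by the preceding paragraph, and the last is $0$ because $\dim_RZ\leq 2$.
\end{proof}

\subsection{The limit of the tower}

\begin{proposition}\label{P: tower}
Let $Q$ be a finite connected CW complex with $H^1(Q;\Z)=0$, and let $f:Q\to Y$ be a map to a Hausdorff space such that $f(Q)$ is $R$-thin. Then $f$ factors as $Q\to Z\to Y$, where $Z$ is a Peano continuum such that $H^k(Z;M)=0$ for every $R$-module $M$ and every $k\geq 2$, and $H^1(Z;R)=0$.
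\end{proposition}

\begin{proof}
We construct $R$-thin Peano continua $Z_m$, surjections $f_m:Q\to Z_m$, and maps $r_m:Z_{m+1}\to Z_m$ with $r_mf_{m+1}=f_m$. We begin with $Z_0=f(Q)$ and $f_0=f$.

Suppose that $Z_m$ and $f_m$ are given, together with a class $\xi\in H^1(Z_m;\Z)$. Represent $\xi$ by a map $\theta:Z_m\to\R/\Z$. Since $H^1(Q;\Z)=0$, the map $\theta f_m$ lifts to a map $s:Q\to\R$. We set
$$f_{m+1}=(f_m,s):Q\to (Z_m)_\theta,\qquad Z_{m+1}=f_{m+1}(Q),$$
and we let $r_m$ be the projection. Then $Z_{m+1}$ is a Peano continuum, it is $R$-thin by Lemma \ref{L: cover}, and $r_m^*\xi=0$.

To specify the classes $\xi$, fix a list $(i_m,j_m)_{m\geq 0}$ that contains every pair of nonnegative integers and satisfies $i_m\leq m$. As soon as $Z_i$ has been constructed, list the elements of the countable group $H^1(Z_i;\Z)$ as $\xi_{i,0},\xi_{i,1},\ldots$, allowing repetitions. At step $m$, take $\xi$ to be the pullback of $\xi_{i_m,j_m}$ to $Z_m$. Then every class on every $Z_i$ pulls back to zero at some later stage.

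Let $Z=\varprojlim Z_m$. The $f_m$ define a map $Q\to Z$, and $f$ is its composition with $Z\to Z_0\subset Y$. This map is onto. Indeed, if $(z_m)\in Z$, then the sets $f_m^{-1}(z_m)$ form a decreasing sequence of nonempty compact subsets of $Q$, so they have a common point. Hence $Z$ is a Peano continuum.

By (C3) and the choice of the classes, $H^1(Z;\Z)=\varinjlim H^1(Z_m;\Z)=0$. As $R$ is a direct limit of copies of $\Z$, also $H^1(Z;R)=0$. The vanishing in degrees $k\geq 2$ follows from (C3) and \eqref{E: all coefficients}.
\end{proof}

The space $Z$ need not be semilocally simply connected, and we have no control over its fundamental group. However, we can control the image of that group in any CW complex.

\begin{lemma}\label{L: image}
Let $Z$ be a Peano continuum with $H^1(Z;R)=H^2(Z;R)=0$, and let $h:Z\to X$ be a map to a connected CW complex. Then $H=h_*\pi_1(Z)\subset\pi_1(X)$ is finitely generated and $R$-perfect.
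\end{lemma}

\begin{proof}
Let $X_H\to X$ be the covering corresponding to $H$. As $Z$ is connected and locally path connected, $h$ lifts to a map $\tilde h:Z\to X_H$, which is onto on fundamental groups. The image of $\tilde h$ lies in a finite connected subcomplex of $X_H$. The fundamental group of that subcomplex therefore maps onto $H$, and so $H$ is finitely generated.

Suppose that $H_1(H;R)\neq 0$. This is a finitely generated $R$-module, so there are a maximal ideal $\mathfrak m\subset R$ and a nonzero homomorphism $\phi:H\to R/\mathfrak m$. The ideal $\mathfrak m$ is either $0$ or isomorphic to $R$ as a module. So the exact sequence
$$H^1(Z;R)\to H^1(Z;R/\mathfrak m)\to H^2(Z;\mathfrak m)$$
shows that $H^1(Z;R/\mathfrak m)=0$. By (C4), the principal $R/\mathfrak m$-covering of $X_H$ with monodromy $\phi$ pulls back to a trivial covering of $Z$. Hence $\phi\tilde h_*=0$. Since $\tilde h_*$ is onto, $\phi=0$, which is a contradiction.
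\end{proof}

We can now state our version of Howie's theorem.

\begin{theorem}\label{T: perfect}
Let $Q$ be a finite connected CW complex with $H^1(Q;\Z)=0$, let $Y$ be a Hausdorff space, and let $X$ be a connected CW complex. Suppose that $f:Q\to Y$ and $h:Y\to X$ are maps and that $f(Q)$ is $R$-thin. Then $(hf)_*\pi_1(Q)$ is contained in a finitely generated $R$-perfect subgroup of $\pi_1(X)$.
\end{theorem}

\begin{proof}
Factor $f$ through the continuum $Z$ of Proposition \ref{P: tower}, and apply Lemma \ref{L: image} to the composition $Z\to Y\to X$.
\end{proof}

\subsection{Proof of the main theorem}

The next lemma produces thin continua. It needs an assumption on dimension only for Peano continua, which is why we need no hypothesis such as paracompactness.

\begin{lemma}\label{L: thin}
Let $U$ be a Hausdorff space in which every Peano continuum has $\dim_R\leq 2$, and let $Z\subset U$ be a Peano continuum. Suppose that the inclusion of $Z$ is homotopic to a composition $Z\to X\xrightarrow{g}U$, where $X$ is a finite connected CW complex with $H^2(X;R)=0$. Then $Z$ is $R$-thin.
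\end{lemma}

\begin{proof}
Let $\Phi:Z\times[0,1]\to U$ be the homotopy, and let $Z'=\Phi(Z\times[0,1])\cup g(X)$. This is a union of two Peano continua that meet, so it is a Peano continuum and $\dim_RZ'\leq 2$. By (C1), $\dim_RZ\leq 2$ and the restriction $H^2(Z';R)\to H^2(Z;R)$ is onto. On the other hand, the inclusion $Z\to Z'$ is homotopic within $Z'$ to a map that factors through $X$, so the restriction is zero.
\end{proof}

\begin{theorem}\label{T: main}
Let $K$ be the complex of Proposition \ref{P: K}, and let $R=\Z_{(6)}$.
\begin{enumerate}
\item\label{I: homotopy} Every Hausdorff space homotopy equivalent to $K$ contains a Peano continuum $Z$ with $\dim_R Z\geq 3$.
\item\label{I: shape} If a compact subset $C$ of an ANR $Y$ has the shape of $K$, then every neighborhood of $C$ in $Y$ contains a Peano continuum $Z$ with $\dim_R Z\geq 3$.
\item\label{I: local} Every locally connected, semilocally simply connected compactum $Y$ with the shape of $K$ has $\dim_R Y\geq 3$.
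\end{enumerate}
\end{theorem}

\begin{proof}
Let $Q=S^1\cup_3e^2$, so that $\pi_1(Q)\cong\Z/3$ and $H^1(Q;\Z)=0$. Let $\alpha:Q\to K$ take a generator of $\pi_1(Q)$ to the element $a$ of order $3$. Theorem \ref{T: perfect} and the last property in Proposition \ref{P: K} give the following statement.
\begin{quote}
$(*)$ If $Q\xrightarrow{f}W\xrightarrow{h}K$ are maps, $W$ is Hausdorff, and $f(Q)$ is $R$-thin, then $hf$ is trivial on $\pi_1(Q)$.
\end{quote}
Note also that $H^2(K;R)=0$. In each case we assume that the conclusion fails and contradict $(*)$.

\emph{Statement \ref{I: homotopy}.} Let $g:K\to Y$ and $h:Y\to K$ be homotopy inverse to each other, and suppose that every Peano continuum in $Y$ has $\dim_R\leq 2$. Put $f=g\alpha$. The inclusion of the Peano continuum $f(Q)$ into $Y$ is homotopic to the restriction of $gh$, so $f(Q)$ is $R$-thin by Lemma \ref{L: thin}. But $hf\simeq\alpha$ is nontrivial on $\pi_1(Q)$.

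\emph{Statement \ref{I: shape}.} The open neighborhoods of $C$ in $Y$ form an ANR expansion of $C$ \cite[Chapter I]{MS82}. So a shape equivalence between $C$ and $K$ is an isomorphism in the pro-homotopy category between this inverse system and $K$. Explicitly, there are an open neighborhood $U_0$ of $C$, a map $h:U_0\to K$, and maps $g_U:K\to U$ for all open neighborhoods $U\subset U_0$ of $C$, such that:
\begin{itemize}
\item $hg_U\simeq\id_K$ for each $U$, and
\item each $U$ contains an open neighborhood $W$ of $C$ for which the inclusion $W\to U$ is homotopic to $g_Uh|_W$.
\end{itemize}
Suppose that in some neighborhood of $C$ every Peano continuum has $\dim_R\leq 2$. Shrinking it, we may take it to be one of the sets $U$. Choose $W$ as above, and put $f=g_W\alpha:Q\to W$. Lemma \ref{L: thin}, applied in $U$, shows that $f(Q)$ is $R$-thin. Again $hf\simeq\alpha$.

\emph{Statement \ref{I: local}.} The space $Y$ is connected, and the shape equivalence is represented by a map $h:Y\to K$. This map induces a bijection $[K,B]\to[Y,B]$ for every CW complex $B$. Take $B=K(\Gamma,1)$ for an arbitrary discrete group $\Gamma$. Then both sets classify principal $\Gamma$-coverings. Since $Y$ has a universal cover, they are the sets of conjugacy classes of homomorphisms to $\Gamma$ from $\pi_1(K)$ and from $\pi_1(Y)$. By the Yoneda lemma, $h_*:\pi_1(Y)\to\pi_1(K)$ has an inverse up to inner automorphisms, so it is an isomorphism. Hence there is a map $f:Q\to Y$ for which $hf$ is nontrivial on $\pi_1(Q)$. Also $H^2(Y;R)\cong H^2(K;R)=0$. If $\dim_RY\leq 2$, then $Y$ is $R$-thin, and so is its closed subset $f(Q)$.
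\end{proof}

\begin{corollary}\label{C: all n}
Let $n\geq 0$. Every compact ANR of fundamental dimension $n$ is homotopy equivalent to an $n$-dimensional ANR if and only if $n\neq 2$.
\end{corollary}

\begin{proof}
The complex $K$ is a compact ANR. It is dominated by a finite $2$-complex, and it is not dominated by a graph because $\pi_1(K)$ has torsion. So $\Fd K=2$. By Theorem \ref{T: main}, $K$ is not homotopy equivalent to a two-dimensional ANR.

Now let $X$ be a compact ANR with $\Fd X=n\neq 2$. By West's theorem \cite{We77}, $X$ is homotopy equivalent to a finite complex, and this complex is dominated by an $n$-complex. If $n\geq 3$, it is homotopy equivalent to a finite complex of dimension at most $n$ by Wall's theorem \cite{Wa65,Wa66}. If $n=1$, its components are aspherical with finitely generated free fundamental groups, so it is homotopy equivalent to a finite graph. If $n=0$, its components are contractible. In each case the resulting complex has dimension exactly $n$, because $\Fd X=n$.
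\end{proof}

\section{Necessity of the conditions}\label{S: necessity}

In this section we examine which hypotheses are needed above. We let $L$ be the $2$-skeleton of $K$ and $i:L\to K$ the inclusion. By Proposition \ref{P: K} and its proof, there is a based map $\sigma:K\to L$ with $i\sigma\simeq\id_K$.

\subsection{Local conditions}

Statements \ref{I: shape} and \ref{I: local} of Theorem \ref{T: main} do not hold for arbitrary compacta. The construction that shows this is the standard one for splitting a homotopy idempotent in the shape category.

\begin{proposition}\label{P: continuum}
There is a two-dimensional continuum $C$ with the shape of $K$.
\end{proposition}

\begin{proof}
Let $C$ be the inverse limit of the sequence $L\leftarrow L\leftarrow\cdots$ in which each bonding map is $\sigma i$. It is a continuum of dimension at most $2$. Factoring each bonding map through $K$ interleaves this sequence with the sequence $K\leftarrow K\leftarrow\cdots$, whose bonding maps $i\sigma$ are homotopic to the identity. So $C$ has the shape of $K$, and $\dim C\geq\Fd K=2$.
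\end{proof}

By a theorem of Bothe \cite{Bt63}, every $n$-dimensional compactum embeds in an absolute retract of dimension $n+1$. Theorem \ref{T: main} shows that for $C$ the extra dimension is needed. It is still needed if we replace $C$ by any other compactum of the same shape, even though this is the shape of a finite complex with the homology of a circle.

\subsection{Conditions on cohomology}

Neither half of the definition of thinness can be omitted from Theorem \ref{T: perfect}. Taking $Y=X=K$ and $f=\alpha$ shows that it is not enough for the ambient space to have vanishing second cohomology. Taking $Y=X=L$ shows that it is not enough for it to be two-dimensional. In fact a single additional class in degree two removes the obstruction entirely.

\begin{proposition}
The complex $K\vee S^2$ is homotopy equivalent to $L$.
\end{proposition}

\begin{proof}
We will see in Section \ref{S: construction} that $K=L\cup e^3$ and $H_3(\td K)=0$. So there is an exact sequence
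$$0\to\Z G\to H_2(\td L)\to H_2(\td K)\to 0,$$
which is split by $\sigma$. Consequently $\sigma$ and the attaching map of $e^3$ together define a map $K\vee S^2\to L$ that induces isomorphisms on fundamental groups and on the homology of universal covers.
\end{proof}

\begin{remark}
Our argument uses both of the primes $2$ and $3$. In the notation of Section \ref{S: subgroups}, the element $a$ lies in a subgroup $T$ with abelianization $\Z/3$ and also in a subgroup conjugate to $S$, which has abelianization $\Z/2$. So if either prime is invertible in $R$, then $a$ does lie in a finitely generated $R$-perfect subgroup. We do not know whether Theorem \ref{T: main} holds with $R$ replaced by $\Z_{(2)}$ or by $\Z_{(3)}$.
\end{remark}

\subsection{Infinite towers}

The passage to the limit in Proposition \ref{P: tower} cannot be avoided, even in dimension one.

\begin{example}\label{E: earring}
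Let $f$ map $Q=[0,1]$ onto the Hawaiian earring by running once around each circle in turn. A class in the first cohomology of the earring is nonzero on only finitely many circles, and the corresponding lift of $f$ closes up on all of the others. The same holds at each later stage. So every $Z_m$ retracts onto a Hawaiian earring, and $H^1(Z_m;\Z)$ has infinite rank for all $m$.
\end{example}

\section{Asphericity}\label{S: aspherical}

Howie showed that a $2$-complex with vanishing second cohomology is aspherical, and has locally indicable fundamental group, if that group has no nontrivial finitely generated perfect subgroup; see \cite{Ho79,Ho81a,Ho82}. Recall that a group is \emph{locally indicable} if each nontrivial finitely generated subgroup maps onto $\Z$. We can now extend this result to ANRs.

\begin{theorem}\label{T: aspherical}
Let $Y$ be a connected ANR in which every Peano continuum is $\Z$-thin. Suppose that $\pi_1(Y)$ has no nontrivial finitely generated perfect subgroup. Then $\pi_1(Y)$ is locally indicable and $Y$ is aspherical.
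\end{theorem}

\begin{proof}
Choose a homotopy equivalence $h:Y\to X$ to a CW complex.

Let $\Gamma\subset\pi_1(Y)$ be a finitely generated subgroup that does not map onto $\Z$. Finitely many of the relations of $\Gamma$ suffice to make its abelianization finite. So $\Gamma=f_*\pi_1(Q)$ for some map $f:Q\to Y$ from a finite connected $2$-complex with $H^1(Q;\Z)=0$. By Theorem \ref{T: perfect}, $\Gamma$ lies in a finitely generated perfect subgroup, so it is trivial.

Now suppose that $k\geq 2$ is the least integer for which $\pi_k(Y)\neq0$, and let $f:S^k\to Y$ be essential. Factor $f$ as $S^k\to Z\to Y$ using Proposition \ref{P: tower}. By Lemma \ref{L: image} and our hypothesis, $\pi_1(Z)$ has trivial image in $\pi_1(X)$. So the map $Z\to X$ lifts to the universal cover $\td X$. By the Hurewicz theorem, the composition $S^k\to Z\to\td X$ is nonzero on $H_k$. Hence some class in $H^k(\td X;\Q/\Z)$ pulls back nontrivially to $S^k$. This is impossible, because $H^k(Z;\Q/\Z)=0$.
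\end{proof}

\begin{corollary}\label{C: open}
Let $U$ be a connected open subset of a two-dimensional absolute retract. If $\pi_1(U)$ has no nontrivial finitely generated perfect subgroup, then $U$ is aspherical and $\pi_1(U)$ is locally indicable.
\end{corollary}

\begin{proof}
The absolute retract is contractible, metrizable, and two-dimensional. Its second \v{C}ech cohomology is zero and maps onto that of each closed subset. So all of its compact subsets are $\Z$-thin. As $U$ is an ANR, Theorem \ref{T: aspherical} applies.
\end{proof}

\begin{remark}
For subcomplexes of contractible $2$-complexes, the recent preprint \cite{Wh26} proves asphericity with no hypothesis on perfect subgroups. We do not know whether the hypothesis can be removed from the asphericity statement in Corollary \ref{C: open}.
\end{remark}

\section{Construction of the complex}\label{S: construction}

In this section we prove Proposition \ref{P: K}. In the free group on $a,b,u$, we use the abbreviations
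$$c=(ab)^9,\qquad x=uau^{-1}.$$
Let
$$\Pi=\langle a,b,u\mid aba=bab,\ cxc^{-1}=x^2\rangle,$$
let $N$ be the normal closure of $a^3$ in $\Pi$, and let $G=\Pi/N$.

We will need the classical presentation
$$T=\langle a,b\mid aba=bab,\ a^3=1\rangle\cong SL_2(\F_3),\qquad
a\mapsto\begin{pmatrix}1&1\\0&1\end{pmatrix},\quad b\mapsto\begin{pmatrix}1&0\\-1&1\end{pmatrix};$$
see \cite[Chapter 6]{CM80}. The group $T$ is solvable of order $24$, and its abelianization is $\Z/3$. The element $(ab)^3$ maps to $-I$, which is central and is the only element of order $2$. So in $T$ we have $(ab)^6=1$ and $c=-I$.

\subsection{The plus construction}

\begin{lemma}\label{L: N}
The group $N$ is perfect.
\end{lemma}

\begin{proof}
Let $M=N/[N,N]$, written additively and regarded as a left $\Z G$-module by conjugation. Write $[y]\in M$ for the class of $y\in N$. As $x^3$ is conjugate to $a^3$, the class $w=[x^3]$ generates $M$. Since $(ab)^6=1$ in $T$, we have $(ab)^6\in N$. Hence $c^2\in N$ and
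\begin{equation}\label{E: divisible}
[c^2]=3\,[(ab)^6].
\end{equation}

Applying the relation $cxc^{-1}=x^2$ twice gives $c^2xc^{-2}=x^4$. So $x^3=c^2\cdot xc^{-2}x^{-1}$, and therefore
\begin{equation}\label{E: commutator}
w=(1-x)[c^2].
\end{equation}
The element $x$ commutes with $x^3$, so it fixes $w$. Also $x^3=1$ in $G$. Thus
$$3w=(1+x+x^2)w=(1-x^3)[c^2]=0.$$
As $w$ generates $M$, we have $3M=0$. Now \eqref{E: divisible} gives $[c^2]=0$, and then \eqref{E: commutator} gives $w=0$.
\end{proof}

Let $P$ be the $2$-complex of the given presentation of $\Pi$. Its two relators abelianize to $a-b$ and $-a$, so $P$ has the integral homology of a circle. Let $L=P\cup e^2$, with the new cell attached along $a^3$. Then $\pi_1(L)=G$.

The preimage $\td P$ of $P$ in the universal cover $\td L$ is the covering with fundamental group $N$. By Lemma \ref{L: N}, $H_1(\td P)=0$. So the map
$$\pi_2(L)\cong H_2(\td L)\to H_2(\td L,\td P)\cong\Z G$$
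is onto. Attach a $3$-cell to $L$ along an element that maps to $1$, and call the result $K$. Then $\pi_1(K)=G$, and the cellular chain complex of $(\td K,\td P)$ is an isomorphism $\Z G\to\Z G$. It follows that the inclusion $P\to K$ induces isomorphisms on homology and cohomology with coefficients in every $\Z G$-module.

In particular, $K$ has the integral homology of a circle, $H_3(\td K)=0$, and $H^3(K;M)=0$ for every $\Z G$-module $M$. The pair $(K,L)$ is $2$-connected and $K$ is $3$-dimensional. So the only obstruction to deforming $\id_K$ into $L$, keeping the base point fixed, lies in $H^3(K;\pi_3(K,L))=0$. Thus $K$ is dominated by $L$. This proves the first two statements of Proposition \ref{P: K}.

\subsection{Subgroups}\label{S: subgroups}

Let $S=\langle c,x\mid c^2=x^3=1,\ cxc^{-1}=x^2\rangle$, which is the symmetric group on three letters. Comparing presentations shows that $G$ is the HNN extension of the amalgam $T*_{\langle c\rangle}S$ in which the stable letter $u$ conjugates $a$ to $x$. So $T$ and $S$ embed in $G$, and $a$ has order $3$. This is the third statement of Proposition \ref{P: K}.

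For the last statement, let $\mathcal C$ be the class of groups in which every nontrivial subgroup has a quotient of order $2$ or $3$. This class contains all free groups and all finite solvable groups whose order has no prime factors other than $2$ and $3$. It is also closed under extensions, since a subgroup of an extension either has nontrivial image in the quotient or lies in the kernel.

\begin{lemma}\label{L: amalgam}
Consider an amalgam $V*_ED$ in which $E$ is normal in $V$. Suppose that $V/E$ and $D$ belong to $\mathcal C$. Suppose also that for each $v\in V$ the automorphism $e\mapsto vev^{-1}$ of $E$ extends to an automorphism $\beta_v$ of $D$. Then $V*_ED$ belongs to $\mathcal C$.
\end{lemma}

\begin{proof}
Let $J$ be the kernel of the map $V*_ED\to V/E$ that kills $D$. Consider the action of $J$ on the Bass--Serre tree \cite{Se80}. The quotient graph is a star. Its central vertex and all of its edges have group $E$, and its other vertices have the groups $vDv^{-1}$, where $v$ runs through a transversal for $E$ in $V$. So $J$ is the product of the groups $vDv^{-1}$ amalgamated over $E$.

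The maps $vdv^{-1}\mapsto\beta_v(d)$ all restrict to the identity on $E$. They therefore define a homomorphism $J\to D$ that is injective on each vertex group. Its kernel acts freely on the tree and so is free. Thus $J\in\mathcal C$, and $V*_ED$ is an extension of $V/E$ by $J$.
\end{proof}

Let $G\to\Z$ be the homomorphism that sends $u$ to $1$ and kills $T$ and $S$. We use the subscript $j$ to denote conjugation by $u^j$, so that $T_j=u^jTu^{-j}$, and so on. Then $x_j=a_{j+1}$, and the kernel of $G\to\Z$ is the two-sided infinite amalgam
$$\cdots\ T_0*_{\langle c_0\rangle}S_0*_{\langle x_0\rangle}T_1*_{\langle c_1\rangle}S_1\ \cdots.$$
Fix an integer $\ell$. For $j\leq\ell$, let $C_j$ be the segment of this amalgam that runs from $T_j$ to $S_\ell$, and let $D_j$ be the segment from $S_j$ to $S_\ell$. Then $D_\ell=S_\ell$, and
$$C_j=T_j*_{\langle c_j\rangle}D_j,\qquad D_{j-1}=S_{j-1}*_{\langle x_{j-1}\rangle}C_j.$$

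We claim that all of these groups belong to $\mathcal C$. This is clear for $D_\ell$, and we proceed by descending induction.

If $D_j\in\mathcal C$, then $C_j\in\mathcal C$ by Lemma \ref{L: amalgam}, because $c_j$ is central in $T_j$ and we may take each $\beta_v$ to be the identity.

Suppose that $C_j\in\mathcal C$. The subgroup $\langle x_{j-1}\rangle=\langle a_j\rangle$ is normal in $S_{j-1}$, and conjugation acts on it by the identity or by inversion. The assignment $a\mapsto a^{-1}$, $b\mapsto b^{-1}$ defines an automorphism of $T$, which must fix the unique involution $c$. The corresponding automorphism of $T_j$ therefore extends to $C_j$ by the identity on $D_j$, and it inverts $a_j$. So $D_{j-1}\in\mathcal C$ by Lemma \ref{L: amalgam}. This proves the claim.

Finally, let $H\subset G$ be finitely generated and $\Z_{(6)}$-perfect. Then $H$ has trivial image in $\Z$. As it is finitely generated, it lies in a group $C_j$ for a suitable choice of $j$ and $\ell$. It has no quotient of order $2$ or $3$, and $C_j\in\mathcal C$, so $H$ is trivial. This completes the proof of Proposition \ref{P: K}.\qed

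\end{document}
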